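\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumA}{Assumption A($\varepsilon$)}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\PP{\mathbb P}\def\T{\mathbb T}
\def\K{\mathcal K}\def\eps{\varepsilon}\def\Id{\mathrm{Id}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title[The De Giorgi--Nash estimate in infinitely many variables]{The De Giorgi--Nash estimate in infinitely many variables: a sharp ellipticity threshold for lattice diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

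\begin{document}

\begin{abstract}
We study divergence form parabolic equations whose variables are indexed by sites of $\Z^d$, with $m$ variables per site. The coefficients are merely measurable, and each depends only on neighboring sites. If the ellipticity ratio is at most $1+cm^{-1/2}$, we prove the De Giorgi--Nash H\"older estimate with exponent and constant independent of the number of sites. The infinite system is then a Feller diffusion which can be started from every point. The proof combines a hierarchy of energy inequalities, indexed by sets of sites, with a cluster expansion. For $d\ge2$ the order $m^{-1/2}$ is sharp: at ratio $1+Cm^{-1/2}$, translation invariant coefficients can run a fault-tolerant memory across spatial scales, and no modulus of continuity survives the infinite-volume limit.
\end{abstract}

\maketitle

\section{Introduction}

Place a diffusing particle at each site of a large lattice, and let its conductivity be a rough function of its own position and those of its neighbors. Now move the starting point of one particle slightly. For a fixed number of particles, the theorem of De Giorgi and Nash says that the law of the system at a later time changes only slightly. This paper asks whether that remains true uniformly in the number of particles.

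To be concrete, let $V\subset\Z^d$ be finite, let $x=(x_i)_{i\in V}$ with $x_i\in\R^m$, and consider
\begin{equation}\label{eq:pde}
\partial_tu=\sum_{i,j\in V}\diver_i\big(a_{ij}(t,x)\nabla_ju\big).
\end{equation}
The $m\times m$ blocks $a_{ij}$ are measurable and \emph{local}: they vanish unless $i$ and $j$ are equal or adjacent, and they depend only on nearby variables. We measure ellipticity by a bound $\|a-\Id\|_{\rm op}\le\eps$. For symmetric $a$, this corresponds to the ellipticity ratio $(1+\eps)/(1-\eps)$.

\subsection{The finite-dimensional case}
By the De Giorgi--Nash theory \cite{DG,Nash,Aronson}, bounded solutions of \eqref{eq:pde} on $(0,T)\times(\R^m)^V$ satisfy
\begin{equation}\label{eq:holder}
|u(t,x)-u(t,x')|\le C\|u\|_\infty\sum_{j\in V}\Big(\frac{|x_j-x_j'|}{\sqrt t}\Big)^\alpha .
\end{equation}
The proofs use Sobolev inequalities and volume comparisons in $\R^{m|V|}$, and both $\alpha$ and $C$ degenerate as $V$ grows. The known conditions of Cordes type do not repair this. Koshelev's condition for H\"older continuity \cite{Koshelev}, for instance, requires $\eps$ to be of order $(m|V|)^{-1/2}$, so for fixed $\eps>0$ it covers only boundedly many sites.

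\subsection{The lattice setting}
Uniformity in $V$ is what one needs to construct the infinite system pointwise. For smooth coefficients the construction is classical \cite{DR,HS}. For measurable coefficients there is no It\^o equation to solve, since the drift $\diver a$ is only a distribution. Dirichlet form theory \cite{MR} does produce a process in the symmetric, time-independent case. However, that process is defined only outside an unspecified exceptional set of starting points, and the theory gives no continuity in the starting point.

\subsection{Summary of results}
Precise statements are in Section \ref{se:main}.

\subsubsection{Volume-independent estimates}
For every $\alpha<1$, the estimate \eqref{eq:holder} holds with $C=C(d,\alpha)$ as soon as
\begin{equation}\label{eq:small}
\eps\le c(d,\alpha)\,m^{-1/2}.
\end{equation}
Thus the dimension of one site replaces the dimension of the whole system. Theorem \ref{th:main} also shows that the influence of a site decays exponentially with distance, uniformly in time.

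\subsubsection{The infinite system}
Under \eqref{eq:small}, the finite-volume transition kernels converge, uniformly in the starting point and regardless of boundary conditions, to those of a Feller diffusion (Theorem \ref{th:infinite}). On the infinite torus this removes the exceptional set from the Dirichlet form construction (Corollary \ref{co:torus}).

\subsubsection{Sharpness}
The finite-dimensional theorem holds at every ellipticity ratio, so one might expect \eqref{eq:small} to be an artifact of the proof. It is not. For $d\ge2$ and $C_*m^{-1/2}\le\eps\le1/2$, Theorem \ref{th:counter} gives symmetric, time-independent, translation invariant coefficients for which the best constant in \eqref{eq:holder} grows exponentially with the side length of $V$, for every $\alpha>0$. In particular, the De Giorgi--Nash theorem fails in infinite volume at ellipticity ratios arbitrarily close to one.

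\subsection{From the equation to a hierarchy of sets}\label{se:idea}
Let $f$ be the density of a fundamental solution with respect to the heat kernel, written in self-similar variables with time $\tau=\log\sqrt t$. Its $L^2$ norm is typically exponentially large in $|V|$, so the usual energy estimate cannot show contraction. We split $f$ into orthogonal components $f_S$, where $f_S$ involves exactly the sites in $S\subset V$. These satisfy a hierarchy
\begin{equation}\label{eq:hier}
\frac12\frac{d}{d\tau}\|f_S\|^2+\|\nabla f_S\|^2\le\sum_{i\in S}\ \sum_{S'\sim_iS}\|\nabla_if_S\|\,\|G_if_{S'}\|.
\end{equation}
Here $S'\sim_iS$ means that the sets agree outside the neighborhood of $i$, and $G_i$ is a local first order operator of size $\eps\sqrt m$.

The left side dissipates at rate at least $|S|$. The right side allows a set to change near its own elements, and also to acquire a new element \emph{anywhere} in $V$. We therefore need weights $w(S)$ which change by a bounded factor under the first kind of move, and which satisfy the Lyapunov bound
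\[
\sum_{i\in V}w(S\cup\{i\})\le C(|S|+1)\,w(S).
\]
Product weights cannot meet both requirements uniformly in $V$. A sum over all paths which visit each point of $S$ once does meet them. This yields \eqref{eq:holder} with the right exponent, even for complex coefficients, but with a constant exponential in $|V|$. A cluster expansion then removes the dependence on $V$.

The factor $\sqrt m$ in the size of $G_i$ has a meaning. A perturbation of size $\eps$ can produce a drift of size $\eps\sqrt{m/t}$ in one coordinate. When $\eps\sqrt m$ is large, this drift dominates the noise at every scale. Our counterexample uses it to take majority votes, which amplify a bit stored at an arbitrarily small scale until it is visible at scale one.

\subsection{Related literature}

\subsubsection{Regularity in high and infinite dimension}
For the dependence of the H\"older exponent on ellipticity, see the recent paper of Guerra \cite{Guerra}. B\"ohnlein and Egert \cite{BE} prove $L^p$ gradient bounds in a range of $p$ which does not depend on the dimension. In infinite dimension, Athreya, Bass and Perkins \cite{ABP} prove Schauder estimates for the Laplacian and for Ornstein--Uhlenbeck operators. Bass and Gordina \cite{BG} show that Harnack's inequality fails for such operators, although a modulus of continuity holds for many of the latter. Bendikov and Saloff-Coste \cite{BSC} study elliptic diffusions on infinite products, where regularity comes from coordinates which move at increasing speeds. In our setting all sites move at comparable speeds. Dai Pra and Roelly \cite{DPR} use a cluster expansion to construct lattice diffusions with small, bounded, irregular drift and constant diffusion matrix. We know of no earlier volume-independent H\"older estimate for \eqref{eq:pde} with measurable local coefficients, and of no earlier counterexample.

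\subsubsection{Techniques}
Differential inequalities indexed by subsets, closed by estimates on the effect of adding one site, were used for relative entropies by Lacker, Yeung and Zhou \cite{LYZ}. For $L^2$ hierarchies in mean field models, see Hess-Childs and Rowan \cite{HCR}. The convolution property of polynomial weights in Lemma \ref{le:weights} is standard in the theory of Lieb--Robinson bounds \cite{NOS}. We take from Yarotsky \cite{Yarotsky} the device of bounding inclusion--exclusion terms by making each local coupling complex. The counterexample relies on Toom's stability theorem \cite{Toom}.

\subsection{Outline of the paper}
Section \ref{se:main} states the results. Section \ref{se:hier} analyzes the hierarchy, and Section \ref{se:cluster} deduces the volume-independent bounds. Section \ref{se:inf} treats the infinite system, and Section \ref{se:counter} the counterexample.

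\section{Main results}\label{se:main}

\subsection{Notation}
We use the supremum norm on $\Z^d$ and the Euclidean norm on $\R^m$. A subset of $\Z^d$ is \emph{connected} if it is connected by steps of norm one. For $V\subset\Z^d$ let $E_V=(\R^m)^V$. For $i\in V$ and $I\subset V$ let
\[
N_i=\{j\in V:|i-j|\le1\},\qquad N(I)=\bigcup_{i\in I}N_i.
\]
For a complex measure $\nu$ on $E_V$, write $\|\nu\|_A$ for the total variation norm of its marginal on $E_A$. For finite $V$, let $\gamma_{x,t}$ be the Gaussian measure with mean $x$ and covariance $2t\,\Id$, and set
\[
\|\nu\|_{x,t}=\|d\nu/d\gamma_{x,t}\|_{L^2(\gamma_{x,t})}\ \ge\ \|\nu\|_V.
\]

\subsection{Assumptions and examples}

\begin{assumA}
We have $0\le\eps\le1/2$ and $a=\Id+b$. Here $b=(b_{ij})_{i,j\in V}$ is a Borel function of $(t,x)\in[0,\infty)\times E_V$, with real $m\times m$ blocks, such that:
\begin{enumerate}[(i)]
\item Locality: $b_{ij}=0$ if $|i-j|>1$, and $b_{ij}(t,\cdot)$ depends only on $(x_l)_{l\in N_i\cap N_j}$.
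\item Ellipticity: the operator norm of $b(t,x)$ on $\ell^2(V;\R^m)$ is at most $\eps$.
\end{enumerate}
\end{assumA}

Symmetry is not required. We call $(b_{ij})_{j\in V}$ the $i$th \emph{row}. For $I\subset V$, define $a^I$ by setting the rows of $b$ outside $I$ to zero. The assumption is preserved by this operation and by transposition.

\begin{example}[Conductivities]
Take $a_{ii}=k_i(t,x)\Id$ and $a_{ij}=0$ for $i\ne j$. Here $k_i$ is any measurable function of $t$ and $(x_l)_{l\in N_i}$ with values in $[1-\eps,1+\eps]$. For $m=1$, it could be a function of the rank of $x_i$ among its neighbors.
\end{example}

For finite $V$ we use the following classical facts \cite{Nash,Aronson}, always qualitatively. Equation \eqref{eq:pde} has a fundamental solution $\Gamma(t,y;s,x)$, which is continuous on $\{t>s\}$ and obeys a Gaussian upper bound. It is a probability density in each of $x$ and $y$, and it satisfies the Chapman--Kolmogorov equation. It represents all bounded solutions and all \emph{energy solutions}, meaning those in $C_tL^2\cap L^2_tH^1$. In the variables $(s,x)$ it is the fundamental solution of the adjoint equation. We write
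\[
\mu^a_{x,t}(dy)=\Gamma(t,y;0,x)\,dy
\]
for the law at time $t$ of the system started from $x$.

\subsection{The volume-independent bounds}

\begin{theorem}\label{th:main}
Let $d\ge1$, $\alpha\in(0,1)$ and $\kappa>0$. There are constants $c,C>0$, depending only on $(d,\alpha,\kappa)$, with the following property. Let $m\ge1$, let $V\subset\Z^d$ be finite, and suppose $a$ satisfies Assumption A($\eps$) with $\eps\le cm^{-1/2}$. Let $A\subset V$ be nonempty, $t>0$, and $x,x'\in E_V$.
\begin{enumerate}[(i)]
\item Dependence on the starting point:
\[
\|\mu^a_{x,t}-\mu^a_{x',t}\|_A\le C\sum_{j\in V}e^{-\kappa\dist(j,A)}\Big(1\wedge\frac{|x_j-x'_j|}{\sqrt t}\Big)^\alpha .
\]
\item Dependence on the coefficients: if $a'$ also satisfies Assumption A($\eps$), and its rows in $I\subset V$ agree with those of $a$, then
\[
\|\mu^a_{x,t}-\mu^{a'}_{x,t}\|_A\le C\sum_{j\in V\setminus I}e^{-\kappa\dist(j,A)}.
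\]
\item Gaussian bound: for each $j\in V$, the $j$th marginal $\nu$ of $\mu^a_{x,t}$ satisfies $\|\nu\|_{x_j,t}\le2$.
\end{enumerate}
\end{theorem}

The constant does not depend on $A$, and the choice $A=V$ is allowed.

\begin{corollary}[H\"older estimate]\label{co:holder}
Under the assumptions of Theorem \ref{th:main}, every bounded weak solution of \eqref{eq:pde} on $(0,T)\times E_V$ satisfies \eqref{eq:holder}, with the same constant $C$.
\end{corollary}

\subsection{The infinite system}
Let $a$ be defined on $V=\Z^d$, and give $E_{\Z^d}$ the product topology. For finite $I$, the coefficients $a^I$ describe a finite system on $N(I)$ together with independent Brownian motions elsewhere. Let $P^I_{s,t}(x,\cdot)$ be its transition kernel.

\begin{theorem}[Infinite-volume limit]\label{th:infinite}
Suppose $a$ satisfies Assumption A($\eps$) on $\Z^d$ with $\eps\le cm^{-1/2}$, where $c,C$ are as in Theorem \ref{th:main}. There are Markov kernels $P_{s,t}$ on $E_{\Z^d}$ such that, for all finite $A$ and $I$,
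\begin{equation}\label{eq:limit}
\sup_{x,\ s<t}\|P_{s,t}(x,\cdot)-P^I_{s,t}(x,\cdot)\|_A\le C\sum_{j\notin I}e^{-\kappa\dist(j,A)}.
\end{equation}
They satisfy the Chapman--Kolmogorov equation and the bound of Theorem \ref{th:main}(i), with $t-s$ in place of $t$. They map bounded continuous functions to continuous functions. From every starting point they define a Markov process with continuous paths.
\end{theorem}

By Theorem \ref{th:main}(ii), the same limit results from any other choice of rows outside $I$ which respects Assumption A($\eps$).

\begin{corollary}[The infinite torus]\label{co:torus}
Suppose in addition that $a$ is symmetric, independent of time, and $1$-periodic in each real variable. Then $P_t=P_{0,t}$ is a Feller semigroup on $\T=(\R^m/\Z^m)^{\Z^d}$. It is a version of the $L^2(\T,dx)$ semigroup of the Dirichlet form $\int\nabla u\cdot a\nabla\psi\,dx$, defined on the closure $H^1(\T)$ of the smooth cylinder functions. If $\varphi$ is bounded, measurable, and depends only on $(x_i)_{i\in A}$, then
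\[
\sup_{x\in\T}\Big|P_t\varphi(x)-\int_\T\varphi\Big|\le C'|A|\,(m/t)^{\alpha/2}\|\varphi\|_\infty,\qquad C'=C'(d,\alpha,\kappa).
\]
\end{corollary}

\subsection{Sharpness, and a counterexample}

\begin{theorem}\label{th:counter}
There is an absolute constant $C_*$ such that the following holds whenever $C_*m^{-1/2}\le\eps\le1/2$. There exist symmetric, block diagonal, time-independent, translation invariant coefficients $a$ on $\Z^2$ satisfying Assumption A($\eps$), and a smooth function $\varphi$ of one real coordinate at the origin, with $|\varphi|\le1$, having the following property. For each integer $L\ge1$ there are constant configurations $x^\pm$ with
\[
|x^\pm_v|\le26\sqrt m\,(4/5)^L,\qquad v\in\Z^2,
\]
such that for every finite $I\supset\{v:|v|\le L\}$,
\[
P^I_{0,1}\varphi(x^+)\ge\tfrac12,\qquad P^I_{0,1}\varphi(x^-)\le-\tfrac12 .
\]
\end{theorem}

Hence no infinite-volume limit of $P^I_{0,1}\varphi$ is continuous at $0$, even for the supremum norm. Moreover, $u(t,x)=P^I_{0,t}\varphi(x)$ is a bounded solution of \eqref{eq:pde} with coefficients $a^I$. Taking $I=\{|v|\le L\}$ and $V=\{|v|\le L+1\}$, we see that any constant in \eqref{eq:holder} must satisfy
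\[
C\ge(2L+3)^{-2}(52\sqrt m)^{-\alpha}(5/4)^{\alpha L}.
\]

Let $\eps_c(d,m)$ be the supremum of those $\eps\le1/2$ for which \eqref{eq:holder} holds under Assumption A($\eps$), with some $\alpha>0$ and $C$ independent of $V$ and $a$. Since $\Z^2$ embeds in $\Z^d$, we obtain:

\begin{corollary}[The critical ellipticity]
For all $d\ge2$ and $m\ge1$,
\[
c(d)\,m^{-1/2}\le\eps_c(d,m)\le C_*\,m^{-1/2}.
\]
\end{corollary}

\begin{remark}[Longer range]
Suppose there is one real variable per site, and replace distance $1$ by distance $R$ in the locality condition. Grouping sites into cubes of side $R$ gives a system of our type with $m=R^d$. Conversely, a system of our type with $m=k^d$ unfolds into a scalar system of range at most $2k$. For $d\ge2$, the critical $\eps$ for scalar systems of range $R$ is therefore of order $R^{-d/2}$.
\end{remark}

We do not settle whether a threshold exists when $d=1$, or when $m$ is small and the range is one.

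\section{From the equation to the hierarchy}\label{se:hier}

In this section the set of sites is a finite, nonempty, connected set $U$. We allow $b$ to be \emph{complex}, subject to locality and $\|b\|_{\rm op}\le1/2$. By Lions' theorem \cite{LM}, equation \eqref{eq:pde} has a unique energy solution for each initial datum in $L^2$. For $t\ge h>0$, let $\nu^h_{x,t}$ be the solution which equals $\gamma_{x,h}$ at time $h$, viewed as a complex measure. Our goal is the following estimate, which is uniform as $h\downarrow0$.

\begin{proposition}\label{pr:finite}
Let $\alpha\in(0,1)$. There are $c_0\in(0,1/2]$ and $C_0\ge1$, depending only on $(d,\alpha)$, such that if $\sup\|b\|_{\rm op}\le c_0m^{-1/2}$, then
\begin{equation}\label{eq:apriori}
\|\nu^h_{x,t}\|_{x,t}\le C_0^{|U|}.
\end{equation}
If moreover $\delta=\max_i|x_i-x_i'|$ and $h\le\delta^2$, then
\begin{equation}\label{eq:finiteholder}
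\|\nu^h_{x,t}-\nu^h_{x',t}\|_U\le C_0^{|U|}\big(1\wedge(\delta/\sqrt t)\big)^\alpha .
\end{equation}
\end{proposition}

We abbreviate $S\cup\{i\}$ by $S\cup i$.

\subsection{The weights}

\begin{lemma}\label{le:weights}
There are $C_1=C_1(d)\ge1$ and $w:2^U\to(0,\infty)$ with $w(\emptyset)=1$ such that, for all $S\subset U$:
\begin{enumerate}[(a)]
\item $w(S\cup i)\le C_1w(S)$ for all $i\in U$.
\item $\sum_{i\in U}w(S\cup i)\le C_1(|S|+1)w(S)$.
\item $w(S\cup i)\ge C_1^{-1}w(S)$ for all $i\in N(S)$.
\item $w(S)\ge C_1^{-2|U|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(i)=(1+|i|)^{-d-1}$, which is summable on $\Z^d$. Fix $o\in U$. For $|S|=k$ define
\[
w(S)=\sum_{(s_1,\dots,s_k)}\ \prod_{l=1}^kF(s_l-s_{l-1}),\qquad s_0:=o,
\]
where the sum is over all orderings of $S$.

Let $i\notin S$. Each ordering of $S\cup i$ arises exactly once by inserting $i$ into an ordering of $S$. Insertion at the end multiplies the product by $F(i-s_k)$. Insertion between $p=s_{l-1}$ and $q=s_l$ multiplies it by
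\[
\frac{F(p-i)F(q-i)}{F(p-q)}\le2^{d+1}\big(F(p-i)+F(q-i)\big),
\]
where we used that one of $|p-i|$ and $|q-i|$ is at least $|p-q|/2$. Summing over positions,
\[
w(S\cup i)\le2^{d+2}\Big(F(i-o)+\sum_{s\in S}F(i-s)\Big)w(S).
\]
This gives (a) and (b), as the terms $i\in S$ contribute $|S|w(S)$ to (b).

For (c), suppose $|i-p|=1$ with $p\in S$, and insert $i$ immediately after $p$. Then $F(p-i)=2^{-d-1}$ and $F(q-i)\ge2^{-d-1}F(p-q)$ for all $q$. So the product is multiplied by at least $4^{-d-1}$.

Finally, $w(\{o\})=1$ and $U$ is connected, so (c) gives $w(U)\ge C_1^{-|U|}$. By (a), $w(U)\le C_1^{|U|}w(S)$. This proves (d).
\end{proof}

\subsection{Self-similar variables}
Let $\gamma$ be the standard Gaussian measure on $E_U$, identified with its density. For the rest of this section, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\gamma)$. Gaussian integration by parts gives
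\begin{equation}\label{eq:creation}
\|(\nabla_j-\eta_j)g\|^2=\|\nabla_jg\|^2+m\|g\|^2,\qquad g=g(\eta)\in H^1(\gamma).
\end{equation}

Let $\xi:[h,\infty)\to E_U$ be a Lipschitz curve, and put
\[
\tau=\log\sqrt t,\qquad\eta=\frac{y-\xi(t)}{\sqrt{2t}},\qquad\beta=\sqrt{2t}\,\xi'(t).
\]
Writing $u(t,y)=(2t)^{-m|U|/2}q(\tau,\eta)$ turns \eqref{eq:pde} into $\partial_\tau q=\diver(a\nabla q+\eta q+\beta q)$. Here $a$ is evaluated at $(t,\xi(t)+\sqrt{2t}\eta)$, and so it is still local. For $q=f\gamma$ the equation reads
\begin{equation}\label{eq:weak}
\langle\partial_\tau f,\psi\rangle+\langle\nabla f,\nabla\psi\rangle=-\sum_{i\in U}\langle G_if,\nabla_i\psi\rangle,\qquad G_ig:=\sum_{j\in N_i}b_{ij}(\nabla_j-\eta_j)g+\beta_ig.
\end{equation}

By \eqref{eq:creation} and $\|b\|_{\rm op}\le1/2$, the sesquilinear form in \eqref{eq:weak} is bounded on $H^1(\gamma)$ and satisfies a G\aa rding inequality. Lions' theorem thus gives a unique solution $f\in C_\tau L^2(\gamma)\cap L^2_\tau H^1(\gamma)$ with $f\equiv1$ at $t=h$. Since $\gamma$ is bounded and $\nabla(f\gamma)=\gamma(\nabla-\eta)f$, the corresponding $u$ is an energy solution of \eqref{eq:pde}. By uniqueness, $f$ is the density of $\nu^h_{\xi(h),t}$ with respect to $\gamma_{\xi(t),t}$, written in the variable $\eta$.

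Set $\theta=\sqrt m\sup\|b\|_{\rm op}+\max_i\sup|\beta_i|$. From \eqref{eq:creation},
\begin{equation}\label{eq:G}
\|G_ig\|^2\le C(d)\,\theta^2\Big(\|g\|^2+\sum_{j\in N_i}\|\nabla_jg\|^2\Big).
\end{equation}

\subsection{The hierarchy of energy inequalities}
Let $\E_i$ denote Gaussian integration in $\eta_i$. The Hoeffding decomposition $f=\sum_{S\subset U}f_S$ is given by the orthogonal projections
\[
f_S=\prod_{i\in S}(1-\E_i)\prod_{i\notin S}\E_i\,f.
\]
We have $\nabla_if_S=0$ for $i\notin S$. For $i\in S$, the Gaussian Poincar\'e inequality gives $\|\nabla_if_S\|\ge\|f_S\|$. Define
\[
\|f\|_w^2=\sum_Sw(S)\|f_S\|^2,\qquad D(f)=\sum_Sw(S)\|\nabla f_S\|^2,
\]
so that
\begin{equation}\label{eq:poincare}
D(f)\ge\sum_S|S|\,w(S)\|f_S\|^2\ge\|f-f_\emptyset\|_w^2.
\end{equation}

\begin{lemma}\label{le:energy}
For any solution of \eqref{eq:weak}, the number $f_\emptyset$ is constant in time, and for a.e.\ $\tau$,
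\[
\frac12\frac d{d\tau}\|f\|_w^2\le-D(f)+C_2\,\theta\big(D(f)+|f_\emptyset|^2\big),\qquad C_2=C_2(d).
\]
\end{lemma}

\begin{proof}
The first claim follows by taking $\psi=1$. Next take $\psi=f_S$. Write $S'\sim_iS$ if $S'\setminus N_i=S\setminus N_i$. For $l\notin N_i$, the projection $\E_l$ commutes with $G_i$ and $\nabla_i$. Hence $\langle G_if_{S'},\nabla_if_S\rangle=0$ unless $S'\sim_iS$. Similarly $\langle\nabla f,\nabla f_S\rangle=\|\nabla f_S\|^2$. Taking real parts gives the hierarchy \eqref{eq:hier}.

Suppose $i\in S$ and $S'\sim_iS$. Both $S$ and $S'\cup i$ are obtained from $(S\setminus N_i)\cup i$ by adding neighbors of $i$. Lemma \ref{le:weights}(a,c) therefore gives $w(S)\le C\,w(S'\cup i)$, where here and below $C$ depends only on $d$. Each class of the relation $\sim_i$ has at most $2^{3^d}$ members. Multiply \eqref{eq:hier} by $w(S)$, sum over $S$, and apply Cauchy--Schwarz:
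\begin{equation}\label{eq:CS}
\frac12\frac d{d\tau}\|f\|_w^2+D(f)\le C\,D(f)^{1/2}\Big(\sum_{S'}\sum_{i\in U}w(S'\cup i)\|G_if_{S'}\|^2\Big)^{1/2}.
\end{equation}
Insert \eqref{eq:G}. Use Lemma \ref{le:weights}(b) for the terms without a gradient and Lemma \ref{le:weights}(a) for the others. The double sum is then at most
\[
C\theta^2\Big(\sum_{S'}(|S'|+1)w(S')\|f_{S'}\|^2+D(f)\Big)\le C\theta^2\big(D(f)+|f_\emptyset|^2\big),
\]
by \eqref{eq:poincare}. Together with \eqref{eq:CS}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{pr:finite}}
Choose $c_0\le1/2$ with $2C_2c_0\le\min(1-\alpha,1/2)$. When $\theta\le2c_0$, Lemma \ref{le:energy} and \eqref{eq:poincare} have two consequences. First, if $f\equiv1$ initially, then $\frac d{d\tau}\|f-1\|_w^2\le1-\|f-1\|_w^2$, and so
\begin{equation}\label{eq:bounded}
\|f-1\|_w\le1\quad\text{at all times.}
\end{equation}
Second, any solution $g$ with $g_\emptyset=0$ satisfies
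\begin{equation}\label{eq:decay}
\|g(\tau)\|_w\le e^{-\alpha(\tau-\tau_0)}\|g(\tau_0)\|_w,\qquad\tau\ge\tau_0.
\end{equation}
Also $\|\cdot\|\le C_1^{|U|}\|\cdot\|_w$ by Lemma \ref{le:weights}(d).

Let $f$ be the solution for the constant curve $\xi\equiv x$. Then \eqref{eq:bounded} gives $\|\nu^h_{x,t}\|_{x,t}\le2C_1^{|U|}$, which proves \eqref{eq:apriori}.

For \eqref{eq:finiteholder}, let $\sqrt{t_0}=4\delta/c_0$, so that $\sqrt h\le\sqrt{t_0}/2$. Let $\tilde f$ be the solution for the curve
\[
\xi(t)=x'+(x-x')\min\Big\{1,\frac{\sqrt t-\sqrt h}{\sqrt{t_0}-\sqrt h}\Big\}.
\]
Here $|\beta_i|\le\sqrt2\,\delta/\sqrt{t_0}\le c_0$, so \eqref{eq:bounded} applies to $\tilde f$ as well. Thus $\|f-\tilde f\|_w\le2$ at time $t_0$. From then on both curves equal $x$, and $f-\tilde f$ solves \eqref{eq:weak} with mean zero. By \eqref{eq:decay},
\[
\|\nu^h_{x,t}-\nu^h_{x',t}\|_U\le\|f-\tilde f\|\le2C_1^{|U|}(t_0/t)^{\alpha/2},\qquad t\ge t_0.
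\]
For all $t\ge h$ the left side is at most $4C_1^{|U|}$, by the first part of the proof. These two bounds give \eqref{eq:finiteholder} with $C_0=16C_1/c_0$. \qed

\section{Proofs of the volume-independent bounds}\label{se:cluster}

Now $V$ is any finite set and $b$ is real. We fix $t>0$ and omit it from the notation for measures.

\subsection{The expansion around one site}
If $N(I)\subset U\subset V$, then $a^I$ restricts to a system of coefficients on $U$. Let $\mu^{I,U}_x$ be its law on $E_U$ at time $t$, which depends on $x$ only through $(x_i)_{i\in U}$. Define
\[
\omega^{I,U}_x=\sum_{J\subset I}(-1)^{|I\setminus J|}\mu^{J,U}_x,\qquad\text{so that}\qquad\mu^{I,U}_x=\sum_{J\subset I}\omega^{J,U}_x .
\]
The total mass of $\omega^{I,U}_x$ is $1$ if $I=\emptyset$ and $0$ otherwise. If $N(I)\subset U$ and $N(I')\subset V\setminus U$, then the equation with coefficients $a^{I\cup I'}$ separates variables. Its fundamental solution is a product, and the same holds for subsets of $I$ and $I'$. Hence
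\begin{equation}\label{eq:factor}
\omega^{I\cup I',V}_x=\omega^{I,U}_x\otimes\omega^{I',V\setminus U}_x.
\end{equation}

Call $i$ and $i'$ \emph{linked} if $N_i\cap N_{i'}\neq\emptyset$. Fix $j\in V$. Let $\K_j$ consist of the empty set and all $K\subset V$ which are connected by links and satisfy $j\in N(K)$. For $K\in\K_j$ put
\[
U_K=\{j\}\cup N(K),\qquad V_K=\{i\in V:N_i\cap U_K=\emptyset\},\qquad\omega^K_x=\omega_x^{K,U_K}.
\]
Any two sites whose neighborhoods contain $j$ are linked. So every $I\subset V$ has at most one link component $K$ with $j\in N(K)$; we take $K=\emptyset$ if there is none. This gives a bijection between sets $I\subset V$ and pairs $(K,I')$ with $K\in\K_j$ and $I'\subset V_K$, through $I=K\cup I'$. Summing \eqref{eq:factor} over $I'$ yields
\begin{equation}\label{eq:expansion}
\mu^a_x=\sum_{K\in\K_j}\omega^K_x\otimes\mu_x^{V_K,V\setminus U_K}.
\end{equation}
The second factor is a probability measure which does not depend on $x_j$. Since $j\in I$ exactly when $j\in K$, we also have
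\begin{equation}\label{eq:expansion2}
\mu^a_x-\mu_x^{V\setminus\{j\},V}=\sum_{K\in\K_j:\ j\in K}\omega^K_x\otimes\mu_x^{V_K,V\setminus U_K}.
\end{equation}

\subsection{Estimates on a single cluster}

\begin{lemma}\label{le:cluster}
For each $\lambda>0$ there is $c=c(d,\alpha,\lambda)>0$ such that the following holds if $\eps\le cm^{-1/2}$. For $K\in\K_j$, and for $x,x'$ which differ only at $j$,
\[
\|\omega^K_x\|_{x,t}\le\lambda^{|K|},\qquad\|\omega^K_x-\omega^K_{x'}\|_{U_K}\le C_0\lambda^{|K|}\Big(1\wedge\frac{|x_j-x_j'|}{\sqrt t}\Big)^\alpha .
\]
\end{lemma}

\begin{proof}
If $K=\emptyset$, then $\omega^K_x=\gamma_{x_j,t}$. The first bound is trivial, and the second is \eqref{eq:finiteholder} with $b=0$. So let $K\ne\emptyset$. The set $U=U_K$ is connected, and $|U|\le3^d|K|$. Put $R=1+C_0^{3^d}/\lambda$ and $c=c_0/(2R)$.

For $z\in\mathbb C^K$ with all $|z_i|<2R$, consider the perturbation on $U$ whose $i$th row is $z_i$ times that of $b$ for $i\in K$, and zero otherwise. It is local and has operator norm at most $c_0m^{-1/2}$. Proposition \ref{pr:finite} thus applies to the corresponding solution $\nu^h_x(z)$ at time $t$.

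The map $z\mapsto\nu^h_x(z)$ is holomorphic with values in $L^2(E_U)$. Indeed, the parabolic operator together with the initial trace is an isomorphism of Banach spaces by Lions' theorem, and it is affine in $z$. For a holomorphic function $g$ of one variable,
\[
g(1)-g(0)=\frac1{2\pi\mathrm i}\oint_{|z|=R}\frac{g(z)}{z(z-1)}\,dz,
\]
and the measure on the right has total variation at most $(R-1)^{-1}$. Apply this in each variable. It shows that
\[
\omega_x^{K,h}:=\sum_{J\subset K}(-1)^{|K\setminus J|}\nu^h_x(1_J)
\]
is the integral of $\nu^h_x(z)$ against a fixed measure of total variation at most $(R-1)^{-|K|}$. Since $C_0^{|U|}(R-1)^{-|K|}\le\lambda^{|K|}$, Proposition \ref{pr:finite} and Minkowski's inequality give both claimed bounds for $\omega^{K,h}$, for all small $h$.

At $z=1_J$ the coefficients are real, and $\nu^h_x(1_J)$ has density $\int\Gamma(t,\cdot\,;h,y)\gamma_{x,h}(dy)$, where $\Gamma$ is the fundamental solution for $a^J$ on $U$. By continuity and the Gaussian upper bound, this converges pointwise to the density of $\mu_x^{J,U}$ as $h\downarrow0$. Fatou's lemma completes the proof.
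\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Each site is linked to at most $5^d$ sites. By walking around a spanning tree, we see that $\K_j$ contains at most $3^d25^{dk}$ sets of size $k$. Fix $\lambda=\lambda(d,\kappa)$ so small that
\begin{equation}\label{eq:sum}
\sum_{K\in\K_j}(\lambda e^{2\kappa})^{|K|}\le2,
\end{equation}
and take $c$ from Lemma \ref{le:cluster}. If $U_K$ meets $A$, then $\dist(j,A)\le2|K|$. Hence
\begin{equation}\label{eq:tail}
\sum_{K\in\K_j:\ U_K\cap A\ne\emptyset}\lambda^{|K|}\le2e^{-\kappa\dist(j,A)}.
\end{equation}

(i) By the triangle inequality, we may assume that $x$ and $x'$ differ only at $j$. Then \eqref{eq:expansion} gives
\[
\mu^a_x-\mu^a_{x'}=\sum_{K\in\K_j}(\omega^K_x-\omega^K_{x'})\otimes\mu_x^{V_K,V\setminus U_K}.
\]
The first factor has total mass zero. So the terms with $U_K\cap A=\emptyset$ have zero marginal on $E_A$. The remaining terms are bounded using Lemma \ref{le:cluster} and \eqref{eq:tail}.

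(ii) The same argument applied to \eqref{eq:expansion2} shows that setting row $j$ to zero changes the marginal on $E_A$ by at most $2e^{-\kappa\dist(j,A)}$. Remove the rows outside $I$ one at a time, from both $a$ and $a'$. Assumption A($\eps$) is preserved at each step, and both sequences end at $a^I$.

(iii) By \eqref{eq:expansion}, the $j$th marginal is the sum of the $j$th marginals of the $\omega^K_x$. Taking a marginal does not increase $\|\cdot\|_{x,t}$, by Jensen's inequality. Now apply Lemma \ref{le:cluster} and \eqref{eq:sum}. \qed

\subsection{Proof of Corollary \ref{co:holder}}
Fix $0<s<t<T$. Let $\tilde a(r,\cdot)=a(t-r,\cdot)^\top$ for $r\le t$, and $\tilde a=\Id$ afterward. By the representation formula and the adjoint property of $\Gamma$,
\[
u(t,x)=\int\Gamma(t,x;s,y)u(s,y)\,dy=\int u(s,\cdot)\,d\mu^{\tilde a}_{x,t-s}.
\]
Apply Theorem \ref{th:main}(i) to $\tilde a$ with $A=V$, and let $s\downarrow0$. \qed

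\section{Proofs for the infinite system}\label{se:inf}

\subsection{Proof of Theorem \ref{th:infinite}}
For finite $I\subset I'$, apply Theorem \ref{th:main}(ii), after a shift of time, in a finite set containing $A\cup N(I')$. This bounds $\|P^{I'}_{s,t}(x,\cdot)-P^I_{s,t}(x,\cdot)\|_A$ by the right side of \eqref{eq:limit}. The finite-dimensional marginals therefore converge as $I\uparrow\Z^d$. Their limits are consistent, so they define kernels $P_{s,t}$ satisfying \eqref{eq:limit}.

Let $\varphi$ be a bounded measurable function of finitely many sites. Then $P^I_{r,t}\varphi$ is again such a function, and it converges uniformly to $P_{r,t}\varphi$. We may thus pass to the limit in $P^I_{s,t}\varphi=P^I_{s,r}P^I_{r,t}\varphi$.

The bounds of Theorem \ref{th:main}(i,iii) also pass to the limit. By (i) and dominated convergence, each finite-dimensional marginal of $P_{s,t}(x,\cdot)$ is continuous in $x$ in total variation. This implies the Feller property. By (iii) and Cauchy--Schwarz,
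\begin{equation}\label{eq:moment}
\int|y_j-x_j|^4P_{s,t}(x,dy)\le C m^2(t-s)^2.
\end{equation}
Kolmogorov's criterion then gives a continuous modification of each coordinate. \qed

\subsection{Proof of Corollary \ref{co:torus}}
By periodicity $P_t$ acts on $C(\T)$, and it is strongly continuous by \eqref{eq:moment}. Consider the coercive forms $\mathcal E^I(u,\psi)=\int\nabla u\cdot a^I\nabla\psi\,dx$ on $H^1(\T)$, and let $\mathcal E$ be the form of $a$. By the finite-dimensional theory, the $L^2$ semigroup of $\mathcal E^I$ agrees with $P^I_{0,t}$ on cylinder functions.

Let $u^I$ and $u$ be the images of a given function under the $1$-resolvents of $\mathcal E^I$ and $\mathcal E$. Subtract the two variational equations and test with $\psi=u^I-u$:
\[
\tfrac12\|\psi\|_{H^1}^2\le(\mathcal E-\mathcal E^I)(u,\psi)\le\eps\Big(\sum_{i\notin I}\|\nabla_iu\|_{L^2}^2\Big)^{1/2}\|\psi\|_{H^1}.
\]
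Thus $u^I\to u$. By the Trotter--Kato theorem the semigroups converge strongly, and \eqref{eq:limit} identifies the limit as $P_t$. In particular $dx$ is invariant. The last claim follows by integrating Theorem \ref{th:main}(i) over $x'$, with representatives satisfying $|x_j-x_j'|\le\sqrt m$. \qed

\section{Proofs for the counterexample}\label{se:counter}

Let $n=m-1$ and $\ell=\eps\sqrt{2n}$. We take $C_*\ge4$, so that $n\ge2$ and $\ell\ge\eps\sqrt m\ge C_*$.

\subsection{The coefficients}
Write $x_v=(y_v,z_v)\in\R\times\R^n$, and let $r_v=|z_v|$ and $\hat z_v=z_v/r_v$. Fix a smooth, odd, nondecreasing function $\chi$ with $\chi=1$ on $[1,\infty)$. Let
\[
e_1=(1,0),\qquad e_2=(0,1),\qquad e_3=(-1,-1).
\]
Define
\[
\sigma_v=\chi\Big(\frac{6y_v}{\eps r_v}\Big),\qquad s_v=\chi\big(\sigma_{v+e_1}+\sigma_{v+e_2}+\sigma_{v+e_3}\big),\qquad b_{vv}=\eps s_v\begin{pmatrix}0&\hat z_v^\top\\ \hat z_v&0\end{pmatrix}.
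\]
Set $b_{vv'}=0$ for $v\ne v'$, and set $\sigma_v=0$ and $\hat z_v=0$ when $r_v=0$. Assumption A($\eps$) holds. The coefficients are symmetric, translation invariant, and homogeneous of degree zero in $x$. Note that $s_v=1$ whenever two of the three numbers $\sigma_{v+e_p}$ equal $1$. Our test function is $\varphi(x)=\chi(y_0)$.

Fix a finite $I\supset\{|v|\le L\}$ and let $V=N(I)$. We work with $a^I$, which amounts to setting $s_v=0$ for $v\notin I$. As $s_v$ does not depend on $x_v$, on the open set $\Omega=\{r_v>0\text{ for all }v\in V\}$ we have
\[
\diver(a^I\nabla)=\sum_{v\in V}\Big(\Delta_{x_v}+2\eps s_v\,\partial_{y_v}\partial_{r_v}+\eps s_v\frac{n-1}{r_v}\,\partial_{y_v}\Big).
\]

Let $B_v$ and $B_v'$ be independent standard Brownian motions in $\R^n$ and $\R$. This operator is the generator of
\begin{equation}\label{eq:sde}
dz_v=\sqrt2\,dB_v,\qquad dy_v=\eps s_v\frac{n-1}{r_v}\,dt+\sqrt2\,dW_v,
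\end{equation}
where
\[
d\widehat B_v=\hat z_v\cdot dB_v,\qquad dW_v=\eps s_v\,d\widehat B_v+\sqrt{1-\eps^2s_v^2}\,dB_v'.
\]
The coefficients of \eqref{eq:sde} are smooth on $\Omega$, and no $z_v$ ever hits zero. So the solution started in $\Omega$ exists for all time and stays in $\Omega$. By L\'evy's theorem, each of $(\widehat B_v)_{v\in V}$ and $(W_v)_{v\in V}$ is a standard Brownian motion in $\R^V$.

The function $P^I_{0,t}\varphi(x)$ is bounded and continuous up to $t=0$. It solves \eqref{eq:pde} with coefficients $a^I$, and hence is smooth on $(0,\infty)\times\Omega$. By It\^o's formula, it equals the expectation of $\varphi$ after \eqref{eq:sde} has run for time $t$ from $x\in\Omega$.

We start \eqref{eq:sde} at time $1$ from the constant configuration $\bar x$ given by
\[
y_v=20\ell,\qquad z_v=(\sqrt{2n},0,\dots,0),
\]
with all Brownian motions vanishing at time $1$. It\^o's formula for $r_v$ shows that the increasing process $J_v(t)=\eps(n-1)\int_1^tr_v^{-1}$ satisfies
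\begin{equation}\label{eq:J}
J_v(t)=\eps\big(r_v(t)-\sqrt{2n}-\sqrt2\,\widehat B_v(t)\big),\qquad y_v(t)=20\ell+\int_1^ts_v\,dJ_v+\sqrt2\,W_v(t).
\end{equation}

\subsection{Errors are rare}
Let $\rho_k=(5/4)^k$, and call $[\rho_k^2,\rho_{k+1}^2]$ the $k$th \emph{epoch}. For $v\in I$ and $k\ge0$, let $M^1_{v,k},M^2_{v,k},M^3_{v,k}$ be the suprema over $1\le t\le\rho_{k+1}^2$ of
\[
|r_v(t)-\sqrt{2nt}|,\qquad\sqrt2\,|\widehat B_v(t)|,\qquad\sqrt2\,|W_v(t)|,
\]
respectively. Let $M_{v,k}$ be the largest of the three. We say there is an \emph{error} at $(v,k)$ if $M_{v,k}>\ell\rho_k/100$. By convention there are no errors at sites outside $I$.

\begin{lemma}\label{le:errors}
For each $q>0$ there is $\ell_0$, depending only on $q$, such that for $\ell\ge\ell_0$ and every finite $\mathcal S\subset I\times\Z_{\ge0}$,
\[
\PP(\text{there is an error at every point of }\mathcal S)\le q^{|\mathcal S|}.
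\]
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Assume $\mathcal S\neq\emptyset$, and put $Z_p=\sum_{(v,k)\in\mathcal S}M^p_{v,k}/\rho_k$. On the event in question, $Z_p>\ell|\mathcal S|/300$ for some $p\in\{1,2,3\}$.

We first bound the means. Doob's inequality gives $\E M^p_{v,k}\le C\rho_k$ for $p=2,3$. The martingale $r_v(t)^2-2nt$ starts from zero and has second moment $8\int_1^t2nu\,du\le8nt^2$. Also
\[
|r_v(t)-\sqrt{2nt}|\le|r_v(t)^2-2nt|/\sqrt{2nt}.
\]
By Doob's inequality, the supremum of the left side over the $l$th epoch has mean at most $4\rho_{l+1}^2/\rho_l$. Summing over $l\le k$ gives $\E M^1_{v,k}\le C\rho_k$. Thus $\E Z_p\le C|\mathcal S|$ for each $p$.

Next, $Z_1,Z_2,Z_3$ are functionals of the standard Brownian motions $(B_v)$, $(\widehat B_v)$, $(W_v)$, respectively. Shifting the relevant path by $g=(g_v)$ changes $Z_p$ by at most
\[
\sqrt2\sum_v\int H_v|\dot g_v|\,dt,\qquad H_v:=\sum_{k:\,(v,k)\in\mathcal S}\rho_k^{-1}1_{[1,\rho_{k+1}^2]}.
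\]
Moreover,
\[
\sum_v\int H_v^2\,dt\le\frac{25}{16}\sum_{(v,k)\in\mathcal S}\ \sum_{k'\in\Z}(4/5)^{|k-k'|}\le15|\mathcal S|.
\]
So $Z_p$ is Lipschitz for the Cameron--Martin norm, with constant $\sqrt{30|\mathcal S|}$. Gaussian concentration \cite{Ledoux} gives $\PP(Z_p\ge\E Z_p+u)\le\exp(-u^2/(60|\mathcal S|))$. For large $\ell$ we may take $u=\ell|\mathcal S|/600$. The probability in the lemma is then at most $3e^{-c\ell^2|\mathcal S|}\le(3e^{-c\ell^2})^{|\mathcal S|}$.
\end{proof}

\subsection{The majority rule}
Call $(v,k)$ \emph{good} if, throughout the $k$th epoch,
\[
y_v(t)\ge\ell\rho_k/3\qquad\text{and}\qquad\eps r_v(t)\le2\ell\rho_k .
\]
In that case $\sigma_v=1$ throughout the epoch.

\begin{lemma}\label{le:rule}
Let $v\in I$, and suppose there is no error at $(v,k)$. Then $(v,k)$ is good in each of the following cases:
\begin{enumerate}[(a)]
\item $k\le9$.
\item $k\ge10$, and for each $l\in\{1,\dots,10\}$ at least two of the three points $(v+e_p,k-l)$ are good.
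\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=M_{v,k}\le\ell\rho_k/100$, and let $t$ lie in the $k$th epoch. First, $\eps r_v(t)\le\ell\rho_{k+1}+M\le2\ell\rho_k$. Next, \eqref{eq:J} and $\eps\le1/2$ give
\[
|J_v(t')-\ell(\sqrt{t'}-1)|\le M,\qquad1\le t'\le\rho_{k+1}^2.
\]

In case (a) we have $\rho_k<8$. Using only $s_v\ge-1$,
\[
y_v(t)\ge20\ell-\ell\rho_{k+1}-2M\ge9\ell\ge\ell\rho_k/3 .
\]

In case (b) we have $s_v=1$ on $[\rho_{k-10}^2,\rho_k^2]$. Using $s_v\ge-1$ at other times, and $(4/5)^{10}<0.11$,
\begin{align*}
y_v(t)&\ge2J_v(\rho_k^2)-2J_v(\rho_{k-10}^2)-J_v(\rho_{k+1}^2)-M\\
&\ge\ell(2\rho_k-2\rho_{k-10}-\rho_{k+1})-6M\\
&\ge(2-0.22-1.25-0.06)\,\ell\rho_k\ \ge\ \ell\rho_k/3 .\qedhere
\end{align*}
\end{proof}

We now compare with a cellular automaton. For $\zeta:\Z^2\times\Z\to\{0,1\}$, define
\[
\Phi\zeta(v,k)=\max_{1\le l\le10}\ \mathrm{majority}\big(\zeta(v+e_p,k-l):p=1,2,3\big).
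\]
A rule of this kind is an \emph{eroder} if the following holds: whenever $\zeta=\Phi\zeta$ at times $k\ge0$ and $\zeta$ has finitely many ones at negative times, it has finitely many ones in all.

We use Toom's stability theorem \cite[Theorem 5]{Toom} in the form below. It allows rules which look back several time steps; see also \cite[Remark 5]{SST}.

\begin{theorem}[Toom]\label{th:toom}
Let $\Phi$ be a translation invariant, monotone Boolean rule which depends on finitely many points at earlier times, and suppose it is an eroder. For each $\delta>0$ there is $q>0$ with the following property. Suppose a random field $\zeta$ vanishes at negative times and satisfies
\[
\PP(\zeta\ne\Phi\zeta\text{ at every point of }\mathcal S)\le q^{|\mathcal S|}
\]
for all finite $\mathcal S\subset\Z^2\times\Z_{\ge0}$. Then $\PP(\zeta(v,k)=1)\le\delta$ for all $(v,k)$.
\end{theorem}

\begin{lemma}\label{le:eroder}
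The rule $\Phi$ above is an eroder.
\end{lemma}

\begin{proof}
Since $e_1+e_2+e_3=0$, there are linear forms $\Lambda_1,\Lambda_2,\Lambda_3$ on $\R^2$ with $\Lambda_p(e_p)=-2$ and $\Lambda_p(e_{p'})=1$ for $p'\ne p$. Their sum is zero. If $\Phi\zeta(v,k)=1$, then for each $p$ there is a one, at one of the preceding ten times, at a site $v'$ with $\Lambda_p(v')=\Lambda_p(v)+1$.

Divide time into blocks of ten steps. By induction within a block, the maximum of $\Lambda_p$ over the ones in a block drops by at least $1$ from each block to the next. Eventually all three maxima are negative. As the forms sum to zero, no ones remain.
\end{proof}

\subsection{Proof of Theorem \ref{th:counter}}
Take $q$ from Theorem \ref{th:toom} for our rule and $\delta=1/4$, and let $C_*=\max(4,\ell_0)$ with $\ell_0$ from Lemma \ref{le:errors}. Set $\zeta=0$ at negative times. For $k\ge0$, set $\zeta(v,k)=1$ if there is an error at $(v,k)$, and $\zeta(v,k)=\Phi\zeta(v,k)$ otherwise. Then $\zeta$ differs from $\Phi\zeta$ only at errors. Lemmas \ref{le:errors} and \ref{le:eroder} and Theorem \ref{th:toom} give
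\[
\PP(\zeta(0,L-1)=1)\le1/4.
\]

We claim that if $k\ge0$, $|v|+k\le L$ and $\zeta(v,k)=0$, then $(v,k)$ is good. This follows from Lemma \ref{le:rule} by induction on $k$, because $v\in I$ and $|v+e_p|+k-l\le L$ for $l\ge1$. Hence $(0,L-1)$ is good with probability at least $3/4$.

It remains to rescale. Let $T=\rho_L^2-1$, so that $\frac35\rho_L\le\sqrt T\le\rho_L$. By homogeneity of the coefficients, the process $t\mapsto x(1+Tt)/\sqrt T$ solves \eqref{eq:sde}, with rescaled Brownian motions, from $x^+=\bar x/\sqrt T$. We have
\[
|x^+_v|\le\frac{20\ell+\sqrt{2n}}{\sqrt T}\le26\sqrt m\,(4/5)^L.
\]
If $(0,L-1)$ is good, then at time $1$ the rescaled process satisfies
\[
y_0\ge\frac{\ell\rho_{L-1}}{3\rho_L}=\frac{4\ell}{15}\ge1,
\]
and so $\varphi=1$. Thus $P^I_{0,1}\varphi(x^+)\ge\frac34-\frac14=\frac12$.

Finally, changing the sign of every $y_v$ changes the sign of every $s_v$ and of $\varphi$, and it leaves the generator invariant. The reflected configuration $x^-$ therefore satisfies $P^I_{0,1}\varphi(x^-)\le-\frac12$. \qed

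\end{document}
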